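\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareRobustCommand{\qbinom}{\genfrac[]{0pt}{}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\CGP}{\mathrm{CGP}}
\newcommand{\WRT}{\mathrm{WRT}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Nov}{(\!(H)\!)}

\begin{document}

\title[Unified non-semisimple invariants]{Unified non-semisimple invariants of 3-manifolds with positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We unify the Costantino--Geer--Patureau (CGP) invariants of a closed 3-manifold with $b_1>0$ and invertible Reidemeister torsion. One family of polynomials, indexed by homology classes, gives them at all roots of unity of order prime to $2|\mathrm{Tors}\,H_1|$. The coefficients are integers if the manifold fibers. Modulo a prime, the CGP invariants compute Hasse--Witt invariants of the torsion. For $0$-surgeries on knots the same family gives the Witten--Reshetikhin--Turaev (WRT) invariants. We prove the conjecture of Beliakova and Hikami on genus one knots, and show that the WRT invariants determine the CGP invariants when the Alexander polynomial is generic and nearly detects the genus.
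\end{abstract}

\maketitle

\section{Introduction}

Habiro's cyclotomic expansion \cite{Ha} collects the colored Jones polynomials of a $0$-framed knot $K$ in one series
\[
J_K(x,q)=\sum_{m\ge 0}a_m(K;q)\,\sigma_m(x,q),\qquad
\sigma_m(x,q)=\prod_{i=1}^m(x+x^{-1}-q^i-q^{-i}),
\]
with $a_m(K;q)\in\Z[q^{\pm1}]$. The color $n$ is recovered at $x=q^n$. From the analogous expansion for links, Habiro built a single invariant of an integral homology sphere whose values at roots of unity are its WRT invariants. This was extended to rational homology spheres in \cite{BBL}.

Non-semisimple invariants are also defined separately at each root of unity $\zeta_N=e^{2\pi i/N}$. For knots they are the Akutsu--Deguchi--Ohtsuki (ADO) polynomials, and these are unified by Habiro's series. Indeed, by Willetts \cite{Wi} and Beliakova--Hikami \cite{BH},
\begin{equation}\label{willetts}
\ADO_K(x,\zeta_N)=\Delta_K(x^N)\,J_K(x,\zeta_N)
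\end{equation}
in the $(x^N-1)$-adic completion, where $\Delta_K$ is the Alexander polynomial. Garoufalidis and Wheeler \cite{GW} lifted $J_K$ to a relative Habiro ring. They deduced a lift of Ohtsuki's perturbative invariants \cite{Oh} of the $0$-surgery on $K$.

Less is known about the CGP invariants of closed manifolds \cite{CGP}. Beliakova and Hikami compared them with the WRT invariants for $0$-surgeries on double twist knots, and conjectured that their formulas hold for all knots of genus one. Costantino, Gukov and Putrov \cite{CGPu} conjectured that the CGP invariants divided by the Reidemeister torsion are combinations of limits of $q$-series $\Zh$. They verified this for some families of manifolds, but in general these series have not been defined. Related series for certain link complements are constructed in \cite{GM,Pa,PS}. Unifying the WRT and CGP invariants of 3-manifolds is raised as a problem in \cite{AM}.

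We treat closed manifolds with arbitrary positive first Betti number. Throughout, $M$ is closed, connected and oriented, and $H=H_1(M;\Z)$ has rank $b\ge1$ and torsion subgroup $H_0$. A positive integer is \emph{admissible} if it is prime to $2|H_0|$. We write $T^h$, $h\in H$, for the basis of the group ring, and view $T^h$ as the function $\omega\mapsto e^{\pi i\omega(h)}$ on $H^1(M;\C/2\Z)$. For admissible $N>1$ the CGP invariant has the form
\begin{equation}\label{defZ}
\CGP_N(M,\omega)=N^b\,\kappa_N(\omega)\,Z_N(\omega),
\end{equation}
where $Z_N=Z_N(M)$ is a rational function (Lemma~\ref{surgery}). The factor $\kappa_N$ is a root of unity determined by the linking form, and equals $1$ if $H_0=0$. We put $Z_1=1$.

Let $\tau$ be the Reidemeister--Turaev torsion of $M$, written in the squares $T^{2h}$ and symmetrized. It is defined up to a sign, which we fix. If $H_0=0$ and $b\ge2$, it is the Alexander polynomial of $M$. For the $0$-surgery $S^3_0(K)$ we let $X$ be the square of the meridian. Then
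\[
\tau=\frac{\Delta_K(X)}{\Theta(X)},\qquad \Theta(X)=X+X^{-1}-2 .
\]

\section{Our results}

Fix a homomorphism $\phi\colon H\to\mathbb R$ with kernel $H_0$. For a ring $R$, let $R\Nov$ be the Novikov ring of series $\sum r_hT^h$ having finitely many terms below each level of $\phi$. We will see that $\tau\in\Z\Nov$ and $Z_N\in\Z[\zeta_N]\Nov$.

Suppose that $\tau$ is invertible in $\Z[1/c]\Nov$ for a nonzero integer $c$. Such a $c$ exists exactly when $\tau$ does not vanish identically on any component of $H^1(M;\C/2\Z)$. If $H_0=0$ we may take the lowest coefficient of $\tau$. If $\phi$ is a fibered class we may take $c=1$. For $h\in H$ put
\[
R_h=\varprojlim_d\ \Z[1/c][q]/(q^d-1),
\]
where $d$ runs over the admissible integers with $h\in dH$. If $h\notin H_0$, there is a largest such $d$ and $R_h=\Z[1/c][q]/(q^d-1)$.

\begin{theorem}\label{main1}
Assume that $\tau$ is invertible in $\Z[1/c]\Nov$. There are unique elements $\Zh_h(q)\in R_h$, $h\in H$, such that for every admissible $N$
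\[
Z_N(M)=\tau\cdot\sum_{h\in H}\Zh_{Nh}(\zeta_N)\,T^h .
\]
\end{theorem}

By uniqueness the family $\Zh$ is an invariant of $(M,\phi)$, up to the sign of $\tau$. The case $N=1$ says that it is a $q$-deformation of $1/\tau$. The content of the theorem is integrality, since values at the $d$th roots of unity can always be interpolated over $\Q$.

The formula has the shape predicted in \cite{CGPu}, with the conjectural $q$-series replaced by their expected reductions modulo $q^d-1$. This modulus is natural: plane fields with Euler class $h$ carry an invariant defined modulo the divisibility of $h$ \cite{Go}. For $0$-surgeries on knots, the lift of \cite{GW} gives finer information of the same kind. I know of no earlier general result for $b\ge2$.

\medskip
\noindent{\bf Example.} Let $M=S^3_0(4_1)$, so that $\Delta=1-\Theta$. One finds $Z_3=1-2/\Theta$, and therefore
\[
\frac{Z_1}{\tau}=-1+\frac1\Delta=-1-X-3X^2-8X^3-\cdots,\qquad
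\frac{Z_3}{\tau}=-1-\frac1\Delta=-1+X+\cdots .
\]
The element $\Zh_h$ with $T^h=X^3$ takes the values $-8$ at $q=1$ and $1$ at $q=\zeta_3$. It is $-(2+3q+3q^2)$. This agrees modulo $q^3-1$ with the coefficient $-(2q^{-2}+q^{-1}+2+q+2q^2)$ obtained from the Gukov--Manolescu series \cite{GM}.
\medskip

The next result needs no assumption on $\tau$. For admissible $N$, let $\Lambda_N$ be the linear map that sends $T^{Nh}$ to $T^h$ and kills $T^h$ for $h\notin NH$. Let $\Phi_N$ be the $N$th cyclotomic polynomial.

\begin{theorem}\label{main2}
Let $N$ be admissible. If $b\ge2$, then $Z_N(M)\in\Z[\zeta_N][H]$. For every $b\ge1$ and every admissible prime $p$,
\[
Z_{pN}(M)\equiv\Lambda_p\big(\tau^{p-1}\,Z_N(M)\big).
\]
Here coefficients are compared in $\F_p[q]/(\Phi_N)$, with $\zeta_N$ and $\zeta_{pN}$ both sent to $q$.
\end{theorem}

In particular $Z_p\equiv\Lambda_p(\tau^{p-1})$ modulo $1-\zeta_p$. When $H_0=0$ and $b\ge2$, the coefficients on the right form a row of the Hasse--Witt matrix of the hypersurface $\tau=0$ (see \cite{BV}). This gives a precise form to the suggestion in \cite{BH} that the CGP invariants of higher order generalize the torsion.

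\begin{corollary}\label{elliptic}
Let $\mathcal C$ be the elliptic curve $x+x^{-1}+y+y^{-1}=5$. There is a closed 3-manifold $M$ with $H=\Z^2$ such that for all primes $p\ge7$
\[
Z_p(M)\equiv p+1-\#\mathcal C(\F_p)\pmod{1-\zeta_p}.
\]
\end{corollary}

We turn to $M=S^3_0(K)$. For odd $N$ we normalize the $SO(3)$ invariant as in \cite{BH}:
\[
\WRT_N(M)=\sum_{x^N=1}\Theta(x)\,J_K(x,\zeta_N).
\]
Write $\Delta_K=\sum_j\gamma_j\Theta^j$, and put $a_m=0$ for $m<0$. The degree of a symmetric Laurent polynomial means its largest exponent.

\begin{theorem}\label{main3}
Let $K$ be a knot of genus $g$, and put $\hat a_m=\sum_j\gamma_j\,a_{m-jN}(K;\zeta_N)$. Then $\hat a_m=0$ for $m>g(N-1)$, and
\[
\ADO_K(x,\zeta_N)=\sum_{m=0}^{g(N-1)}\hat a_m\,\sigma_m(x,\zeta_N).
\]
For odd $N>1$ and $M=S^3_0(K)$,
\[
\CGP_N(M)=\frac{\WRT_N(M)}{\Theta(X)}+N\,C_N(X),
\]
where $C_N$ is a symmetric Laurent polynomial of degree at most $\max(0,g-2)$. If $g=1$, then $C_N=a_{N-1}(K;\zeta_N)$ and $a_{m+kN}(K;\zeta_N)=a_m(K;\zeta_N)\,a_k(K;1)$ for all $m,k\ge0$.
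\end{theorem}

The case $g=1$ is the conjecture of \cite{BH}. The theorem is a short consequence of \eqref{willetts} and the genus bound of L\'opez Neumann and van der Veen \cite{LV}. It shows that $\WRT_N(M)/N$ is the value at $X=1$ of the rational function $\sum_h\Zh_{Nh}(\zeta_N)T^h$. So $\Zh$ dominates both kinds of invariants.

The term $C_N$ looks like information that the semisimple theory misses. Our last result says that it is often contained in the WRT invariants at other roots of unity.

\begin{theorem}\label{main4}
Let $K$ and $K'$ have the same Alexander polynomial, with roots $\alpha_1^{\pm1},\dots,\alpha_r^{\pm1}$ listed with multiplicity. Suppose that both knots have genus at most $r+2$, and that
\[
1,\quad\frac{1+\alpha_1}{1-\alpha_1},\quad\dots,\quad\frac{1+\alpha_r}{1-\alpha_r}
\]
are linearly independent over $\Q$. Then $S^3_0(K)$ and $S^3_0(K')$ have the same WRT invariants for all odd $N$ if and only if they have the same CGP invariants for all odd $N$.
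\end{theorem}

The independence holds if $\Delta_K=1$, and if $\Delta_K$ is an irreducible quadratic. It also holds in the generic case, where the Galois group is the full hyperoctahedral group, because inverting $\alpha_i$ changes the sign of $(1+\alpha_i)/(1-\alpha_i)$.

Several questions remain open. We do not treat orders $N$ that are not admissible, and we do not lift $\Zh_h$ to a $q$-series. We compare with the WRT invariants only for $0$-surgeries on knots, and I do not know whether Theorem~\ref{main4} holds without its hypotheses.

\section{Proofs}

\subsection{Preliminaries}
We write $\br y=y-y^{-1}$ and $(y;q)_k=\prod_{l=0}^{k-1}(1-yq^l)$, and $\qbinom ik_q$ for the Gaussian binomial. If $q$ has odd order, then $q^{1/2}$ and $q^{1/4}$ denote the roots that are powers of $q$.

Present $M$ by surgery on a link $L=L_1\cup\dots\cup L_n$. Let $B$ be its linking matrix, with $n_+$ positive and $n_-$ negative eigenvalues. Then $H=\Z^n/B\Z^n$. Let $f\mapsto\bar f$ be the map $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]\to\Z[H]$ that sends $t_i$ to the meridian of $L_i$.

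Handle slides and changes of orientation realize every change of basis of $\Z^n$. A basis can be chosen outside any finite union of proper subspaces of $\Q^n$: pick a primitive vector outside the union, complete it to a basis, and add large multiples of it to the other vectors. So we assume that all meridians have infinite order in $H$. Put
\[
E(t)=\br{t_1}\prod_{i=1}^n\br{t_i}.
\]
Then $\bar E$ is a unit of $\Z\Nov$.

Write $L$ as the blackboard framed closure of a braid on $s$ strands, with the first strand in $L_1$. Color $L_i$ by $t_i$. Let $\varpi$ be the product of the colors of the strands $2,\dots,s$. A \emph{state} labels the edges of the braid diagram by integers $\ge0$, subject to two rules.
\begin{itemize}
\item The first position has label $0$ at the top and at the bottom. Each other position has equal labels at the top and at the bottom.
\item If the overstrand enters a crossing with label $i$ and the understrand with label $j$, they leave with labels $i-k$ and $j+k$, where $0\le k\le i$.
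\end{itemize}
If the overstrand has color $u$ and the understrand has color $v$, the weight of a positive or negative crossing is
\begin{align*}
w^+_{ijk}(u,v,q)&=q^{(i-k)j}\,u^{-j}v^{k-i}\qbinom ik_q(u^{-2}q^{i-k};q)_k,\\
w^-_{ijk}(u,v,q)&=(-1)^kq^{k(k+1)/2-i(j+k)}\,u^{j+k}v^{i}\qbinom ik_q(u^{-2}q^{i-k};q)_k .
\end{align*}
The sum of the labels is the same at every level of the braid. Call it $\ell$. Finitely many states have a given $\ell$, so we can define
\[
G(z,t,q)=\sum_{\text{states}}(z/q)^{\ell}\prod_{\text{crossings}}w^\pm\ \in\ \Z[q^{\pm1},t^{\pm1}][[z]].
\]
Let $G_N(z,t)$ be the finite sum over the states with all labels less than $N$, evaluated at $q=\zeta_N$.

We recall the CGP invariant for odd $N>1$ from \cite{CGP,BCGP}. As in \cite{BH}, we omit a factor $N$ from the modified dimension. Put $\zeta=\zeta_N$ and $e(\mu)=\exp(2\pi i\mu/N)$. The $N$-dimensional module of highest weight $2\mu$, with $u=e(\mu)$, has modified dimension
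\[
\mathsf d(u)=\br{\zeta^{1/2}u}/\br{u^N}.
\]
In the basis $F^jv_0$, $0\le j<N$, the pivotal element acts by $u^{1-N}\zeta^{-j}$. The braiding and its inverse have entries $e(\pm\mu\mu')\,w^\pm_{ijk}$ at $q=\zeta$. So if $L_i$ has highest weight $2\mu_i$ and $t_i=e(\mu_i)$, the renormalized link invariant is
\[
F'(L;\mu)=e(\mu^{\top}B\mu)\,\mathsf d(t_1)\,\varpi^{1-N}G_N(1,t).
\]
Let $2\mu_i$ be any lift of the value of $\omega$ on the $i$th meridian, and suppose that no $2\mu_i$ is an integer. By \cite{CGP},
\begin{equation}\label{cgp}
\CGP_N(M,\omega)=U_+^{-n_+}U_-^{-n_-}\sum_{k\in\{0,\dots,N-1\}^n}F'(L;\mu+k)\prod_{i=1}^n\mathsf d(\zeta^{k_i}t_i)
\end{equation}
is an invariant of $(M,\omega)$. Here $U_\pm=\zeta^{\mp3/4}\mathfrak g_\pm$ and $\mathfrak g_\pm=\sum_{k\bmod N}\zeta^{\pm k^2}$.

We evaluate \eqref{cgp} by a Laplace transform, as in \cite{BBL,CGPu}. Let $d$ be admissible, and let $A$ be a ring with an element $q$ such that $q^d=1$. Define an $A$-linear map $\cL_d\colon A[t^{\pm1}]\to A[H]$ by
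\[
\cL_d(t^a)=q^{(3n_+-3n_--y^\top By)/4}\;T^{[a']}\qquad\text{if } a=By+da' \text{ with } y,a'\in\Z^n,
\]
and $\cL_d(t^a)=0$ if $[a]\notin dH$. The class $[a']$ is well defined because $H$ has no $d$-torsion. The number $y^\top By$ is well defined modulo $d$ because $B$ is symmetric. For $f\in\Z[t^{\pm1}]$ and $N\mid d$, the definition gives
\begin{equation}\label{laplace}
\cL_d\big(f(t^d)\,V\big)=\bar f\,\cL_d(V),\qquad\qquad
\cL_d=\Lambda_{d/N}\,\cL_N\quad\text{if } q^N=1 .
\end{equation}
In the same way $\Lambda_d\big(\overline{f(t^d)}\,Y\big)=\bar f\,\Lambda_d(Y)$.

\begin{lemma}\label{surgery}
For admissible $N>1$, formula \eqref{defZ} holds with
\[
Z_N=\cL_N(P_N)/\bar E,\qquad P_N=E(\zeta^{1/2}t)\,\varpi^{1-N}G_N(1,t),
\]
where $\cL_N$ is taken at $q=\zeta_N$. In particular $Z_N\in\Z[\zeta_N]\Nov$.
\end{lemma}

\begin{proof}
The character $e^{\pi i\omega}$ of $H$ has an $N$th root, since $N$ is prime to $|H_0|$. Choose $\mu$ so that $t=e(\mu)$ is such a root. Then $B\mu\in N\Z^n$, and \eqref{cgp} becomes
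\[
\frac{e(\mu^\top B\mu)}{U_+^{n_+}U_-^{n_-}\,\bar E(\omega)}\sum_{k\in(\Z/N)^n}\zeta^{k^\top Bk}\,P_N(\zeta^kt).
\]
A monomial $t^a$ contributes $t^a\sum_k\zeta^{k^\top Bk+a\cdot k}$. If $[a]\notin NH$, this sum vanishes: translate $k$ by an element of $\ker(B\bmod N)$ that pairs nontrivially with $a$. If $a=By+Na'$, then $t^a=T^{[a']}(\omega)$, and completing the square gives $\zeta^{-y^\top By/4}\sum_k\zeta^{k^\top Bk}$.

The form $B$ is the sum of a zero form of rank $b$ and a form of determinant $(-1)^{n_-}|H_0|$. Diagonalizing the latter modulo $N$ gives
\[
\sum_k\zeta^{k^\top Bk}=N^b\Big(\frac{|H_0|}{N}\Big)\mathfrak g_+^{n_+}\mathfrak g_-^{n_-},
\]
with the Jacobi symbol. This proves the formula, with $\kappa_N=\big(\frac{|H_0|}{N}\big)e(\mu^\top B\mu)$.

Finally write $\mu=N\theta$. Then $e(\mu^\top B\mu)=\exp(2\pi iN\theta^\top B\theta)$. Up to sign, $\theta^\top B\theta\bmod\Z$ is the self-linking number of $[B\theta]\in H_0$. This class is dual to the Bockstein of the character $t$, so it is determined by $\omega$ and $N$. Hence $\kappa_N$ and $Z_N$ do not depend on $L$.
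\end{proof}

For $N=1$ the same formula gives $P_1=E$ and $Z_1=1$.

At $q=1$, regard the labels at one level of the braid as the exponents of a monomial in $y_1,\dots,y_s$. By the binomial theorem each crossing then acts as a linear substitution. For a positive crossing between the first two positions it is
\[
y_1\mapsto(1-u^{-2})y_1+v^{-1}y_2,\qquad y_2\mapsto u^{-1}y_1 .
\]
Let $\Gamma(t)$ be the matrix of the whole braid with its first row and column deleted, and put $\delta(z,t)=\det(1-z\Gamma(t))$. The series $G(z,t,1)$ is the graded trace of $\Gamma$ on the polynomials in $y_2,\dots,y_s$. Thus $G(z,t,1)=1/\delta(z,t)$.

Up to diagonal conjugation, the matrix of the braid is its colored Burau matrix in the variables $t_i^{-2}$. The determinant formula for the Conway function \cite{Har} reads
\[
\nabla_L=\pm\, t^{B\mathbf 1}\,\varpi^{-1}\delta(1,t)/\br{t_1},\qquad \mathbf 1=(1,\dots,1).
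\]
Turaev's surgery formula \cite[Ch.~VIII]{Tu} says that $\tau$ is the image of $\pm\nabla_L/\prod_i\br{t_i}$. The monomial $t^{B\mathbf 1}$ maps to $1$. So, for one choice of sign,
\begin{equation}\label{torsion}
\tau=\bar D/\bar E,\qquad D=\varpi^{-1}\delta(1,t).
\end{equation}
We use this sign below. The other choice only changes the sign of $\Zh$.

The next lemma is a graded version, for links, of the factorization found for knots in \cite{Wi,MW}.

\begin{lemma}\label{factor}
For odd $N$ we have $G(z,t,\zeta_N)=G_N(z,t)/\delta(z^N,t^N)$.
\end{lemma}

\begin{proof}
Write $i=i_0+Ni_1$ with $0\le i_0<N$, and similarly for $j$ and $k$. At $q=\zeta=\zeta_N$ we have
\[
\qbinom ik_\zeta=\qbinom{i_0}{k_0}_\zeta\binom{i_1}{k_1},\qquad (y;\zeta)_k=(y;\zeta)_{k_0}(1-y^N)^{k_1}.
\]
Since $N$ is odd, $(-1)^k\zeta^{k(k+1)/2}=(-1)^{k_0+k_1}\zeta^{k_0(k_0+1)/2}$. Hence
\[
w^\pm_{ijk}(u,v,\zeta)=w^\pm_{i_0j_0k_0}(u,v,\zeta)\;w^\pm_{i_1j_1k_1}(u^N,v^N,1),
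\]
and this is zero unless $k_0\le i_0$.

Take a state of nonzero weight, and consider the sum of $\lfloor\text{label}/N\rfloor$ over one level. At a crossing it is unchanged if $j_0+k_0<N$, and increases by one otherwise. It has the same value at the top and at the bottom. So $j_0+k_0<N$ at every crossing. The remainders of the labels therefore form a state with labels less than $N$, and the quotients form an arbitrary state. Conversely, any two such states combine to a state. Weights multiply, so $G(z,t,\zeta)=G_N(z,t)\,G(z^N,t^N,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By Lemma~\ref{surgery} and \eqref{torsion},
\[
Y_N:=Z_N/\tau=\cL_N(P_N)/\bar D\ \in\ \Z[1/c][\zeta_N]\Nov .
\]
For admissible $d$, evaluation embeds $\Z[1/c][q]/(q^d-1)$ in $\prod_{N\mid d}\Z[1/c][\zeta_N]$. This proves uniqueness. For existence it suffices to show that
\begin{equation}\label{claim}
(\Lambda_{d/N}Y_N)_{N\mid d}\quad\text{has coefficients in}\quad\Z[1/c][q]/(q^d-1).
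\end{equation}
Indeed, we then define $\Zh_{dh}$ modulo $q^d-1$ as the coefficient of $T^h$. These definitions are compatible as $d$ varies, again because evaluation is injective.

\smallskip
\emph{Step 1: localization.}
We can check \eqref{claim} over $\Z_{(p)}$ for each prime $p\nmid c$. Write $d=m_0p^k$ with $p\nmid m_0$. The polynomials $\Phi_m(q^{p^k})$, $m\mid m_0$, are monic and pairwise coprime modulo $p$, and their product is $q^d-1$. So $\Z_{(p)}[q]/(q^d-1)$ is the product of the rings
\[
A=\Z_{(p)}[q]/\big(\Phi_m(q^{p^k})\big).
\]
If $k=0$ there is nothing to prove. Otherwise fix $m$, and put $N_j=mp^j$ for $0\le j\le k$ and $d'=N_k$. Then $q^{d'}=1$ in $A$, and $A$ is a subring of finite index in $\tilde A=\prod_j\Z_{(p)}[\zeta_{N_j}]$. Since $\Lambda_{d/N_j}=\Lambda_{d/d'}\Lambda_{d'/N_j}$, it is enough to show that
\[
Y:=(\Lambda_{d'/N_j}Y_{N_j})_j\in\tilde A\Nov
\]
lies in $A\Nov$.

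\smallskip
\emph{Step 2: a common numerator.}
Put $\Pi(z,t)=\prod_j\delta(z^{N_j},t^{N_j})$. The power series $\Pi\cdot G$ has coefficients in $A[t^{\pm1}]$. By Lemma~\ref{factor} its image in each factor of $\tilde A$ is a polynomial in $z$. Since $A\subset\tilde A$, it is itself a polynomial in $z$. Let $W\in A[t^{\pm1}]$ be its value at $z=1$. Then
\begin{equation}\label{W}
W\cdot\delta(1,t^{N_j})=G_{N_j}(1,t)\,\Pi(1,t)\qquad\text{at } q=\zeta_{N_j}.
\end{equation}

\smallskip
\emph{Step 3: a denominator in $t^{d'}$.}
For a power $\nu$ of $p$, the product of $\delta(1,\eta t)$ over all $n$-tuples $\eta$ of $\nu$th roots of unity has the form $f_\nu(t^\nu)$ with $f_\nu\in\Z[t^{\pm1}]$. It is divisible by $\delta(1,t)$ in $\Z[t^{\pm1}]$. Every $\eta$ is congruent to $1$ modulo the prime above $p$, so $f_\nu\equiv\delta(1,t)^{\nu^{n-1}}\pmod p$.

Put $f=\prod_jf_{d'/N_j}$. Then $f$ is congruent modulo $p$ to a power of $\delta(1,t)$, and $\Pi(1,t)$ divides $f(t^{d'})$. Define
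\[
V=E(q^{1/2}t)\,\varpi\,W\cdot\frac{f(t^{d'})}{\Pi(1,t)}\ \in\ A[t^{\pm1}].
\]
Let $N=N_j$ and $q=\zeta_N$. By \eqref{W} we have $V\,D(t^N)=P_N\,f(t^{d'})$. Apply $\cL_N$, use \eqref{laplace}, and divide by the unit $\bar D$. This gives $\cL_N(V)=\overline{f(t^{d'/N})}\;Y_N$. Applying $\Lambda_{d'/N}$ gives $\cL_{d'}(V)=\bar f\,\Lambda_{d'/N}Y_N$. This holds for every $j$, so
\[
\bar f\,Y=\cL_{d'}(V)\in A[H].
\]

\smallskip
\emph{Step 4: division.}
Choose $l$ with $p^l\tilde A\subset A$. By \eqref{torsion} and the hypothesis, the image of $\delta(1,t)$ is a unit of $\Z_{(p)}\Nov$. So $\bar f$ is invertible modulo $p$, and hence modulo $p^l$. Choose $f',f''\in\Z_{(p)}\Nov$ with $f'\bar f+p^lf''=1$. Then
\[
Y=f'\,\cL_{d'}(V)+p^lf''\,Y\in A\Nov .
\]
This proves \eqref{claim}.\hfill$\Box$

\subsection{Proof of Theorem \ref{main2}}
Let $b\ge2$. Choose a second surgery presentation in which no meridian is proportional in $H\otimes\Q$ to a meridian of $L$. Let $\bar E'$ be its denominator. On each component of $H^1(M;\C/2\Z)$, the Laurent polynomials $\bar E$ and $\bar E'$ are coprime. Both $\bar EZ_N$ and $\bar E'Z_N$ lie in $\C[H]$, so $Z_N\in\C[H]$. Its coefficients lie in $\Z[\zeta_N]$ by Lemma~\ref{surgery}.

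Now let $b\ge1$. Modulo $p$ the polynomial $\Phi_{pN}$ is a power of $\Phi_N$. So $\F_p[q]/(\Phi_N)$ is a quotient of both $\Z[\zeta_N]$ and $\Z[\zeta_{pN}]$. Over this ring Lemma~\ref{factor} gives two expressions for $G$:
\[
\frac{G_{pN}(z,t)}{\delta(z^{pN},t^{pN})}=\frac{G_N(z,t)}{\delta(z^N,t^N)} .
\]
Since $\delta(z^{pN},t^{pN})\equiv\delta(z^N,t^N)^p$, we get $G_{pN}\equiv G_N\,\delta(z^N,t^N)^{p-1}$. Setting $z=1$ gives $P_{pN}\equiv P_N\,D(t^N)^{p-1}$. By \eqref{laplace} and \eqref{torsion},
\[
\bar E\,Z_{pN}\equiv\Lambda_p\big(\bar D^{p-1}\bar E\,Z_N\big)
=\Lambda_p\big(\bar E^{p}\,\tau^{p-1}Z_N\big)
\equiv\bar E\,\Lambda_p\big(\tau^{p-1}Z_N\big).
\]
The last step uses $E^p\equiv E(t^p)$. Cancel the unit $\bar E$.\hfill$\Box$

\section{CGP versus WRT for $0$-surgeries on knots}

Let $M=S^3_0(K)$ and let $N$ be odd. Here $B=0$, and $\varpi^{1-N}G_N(1,t)=\ADO_K(x,\zeta_N)$ with $x=\zeta_Nt^2$. Lemma~\ref{surgery} gives $Z_N=A_N(X)/\Theta(X)$, where $A_N$ is defined by
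\[
A_N(x^N)=\frac1N\sum_{\eta^N=1}\Theta(\eta x)\,\ADO_K(\eta x,\zeta_N).
\]
By \eqref{willetts} and $\Delta_K(1)=1$, we have $\ADO_K(x,\zeta_N)=J_K(x,\zeta_N)$ whenever $x^N=1$. Therefore
\begin{equation}\label{both}
\CGP_N(M)=N\,\frac{A_N(X)}{\Theta(X)},\qquad \WRT_N(M)=N\,A_N(1).
\end{equation}

\subsection{Proof of Theorem \ref{main3}}
At $q=\zeta_N$, for any $N$, we have $\sigma_N=\Theta(x^N)$ and $\sigma_{m+N}=\sigma_m\sigma_N$. So \eqref{willetts} reads $\ADO_K=\sum_{m\ge0}\hat a_m\sigma_m$. In particular $\ADO_K$ is symmetric.

By \cite{LV}, the span of $\ADO_K(x,\zeta_N)$ in $x$ is at most $2g(N-1)$. Hence it is a polynomial of degree at most $g(N-1)$ in $x+x^{-1}$. Each $\sigma_m$ is monic of degree $m$ in this variable, and expansions in the $\sigma_m$ are unique. This proves the first two assertions.

For odd $N$ the degree of $A_N$ is at most $(g(N-1)+1)/N$, which is less than $g$ when $g\ge2$. Thus
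\begin{equation}\label{degree}
\deg A_N\le\max(1,g-1).
\end{equation}
Since $A_N$ is symmetric, $C_N=(A_N-A_N(1))/\Theta$ is a symmetric Laurent polynomial. Now use \eqref{both}.

Let $g=1$. Then $C_N$ is the coefficient of $x^N$ in $\Theta(x)\ADO_K$, which is $\hat a_{N-1}=a_{N-1}(K;\zeta_N)$. The vanishing of $\hat a_m$ says that $a_m(K;\zeta_N)=-\gamma_1\,a_{m-N}(K;\zeta_N)$ for $m\ge N$. For $N=1$ it gives $a_k(K;1)=(-\gamma_1)^k$. The last assertion follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{main4}}
By \eqref{both}, equal CGP invariants give equal WRT invariants. Conversely, suppose that the WRT invariants agree for all odd orders. Write $\Delta$ for the common Alexander polynomial. Let $S_N$ be the difference of the polynomials $A_N$ for $K$ and $K'$. Then $S_N(1)=0$ for all odd $N$. We fix $N$ and show that $S_N=0$.

Put $u_i=(1+\alpha_i)/(1-\alpha_i)$. Their independence implies that the roots of $\Delta$ are simple. By \eqref{degree}, $\deg S_N\le r+1$. Partial fractions in $X+X^{-1}$ give
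\begin{equation}\label{partial}
\frac{S_N}{\Delta}=c_0+c_1(X+X^{-1})+\sum_{i=1}^r\rho_i\,\psi_{\alpha_i},\qquad
\psi_\alpha=\frac{X+\alpha}{X-\alpha}-\frac{X+\alpha^{-1}}{X-\alpha^{-1}} .
\end{equation}
The coefficients lie in $\mathbb K(\zeta_N)$, where $\mathbb K$ is the splitting field of $\Delta$. Expanding in geometric series shows that $\Lambda_p\psi_\alpha=\psi_{\alpha^p}$. Also $\psi_\alpha(1)=2(1+\alpha)/(1-\alpha)$.

Let $p$ be a large prime. Apply Theorem~\ref{main2} to both knots with $\tau=\Delta/\Theta$, and use $\Theta^p\equiv\Theta(X^p)$ and $\Delta^p\equiv\Delta(X^p)$. We get
\[
S_{pN}\equiv\Lambda_p(\Delta^{p-1}S_N)\equiv\Delta\cdot\Lambda_p(S_N/\Delta).
\]
Reduce modulo a prime $\mathfrak P$ of $\mathbb K(\zeta_N)$ above $p$, and set $X=1$. Since $\Delta(1)=1$ and $S_{pN}(1)=0$,
\[
c_0+2\sum_i\rho_i\,\frac{1+\alpha_i^p}{1-\alpha_i^p}\equiv0\pmod{\mathfrak P}.
\]

Let $\varsigma\in\mathrm{Gal}(\mathbb K/\Q)$. By Chebotarev's theorem there are infinitely many $\mathfrak P$ with $\alpha_i^p\equiv\varsigma(\alpha_i)$ for all $i$. The algebraic number $c_0+2\sum_i\rho_i\,\varsigma(u_i)$ is divisible by all but finitely many of them, so it is zero. As $1,u_1,\dots,u_r$ are independent over $\Q$, the vectors $(1,\varsigma u_1,\dots,\varsigma u_r)$ span a space of dimension $r+1$. Hence $c_0=0$ and all $\rho_i=0$. Finally $S_N(1)=0$ in \eqref{partial} gives $c_1=0$.\hfill$\Box$

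\medskip
\noindent{\bf Example.} Let $K$ have genus one. Let $p$ be an odd prime modulo which $1-4\gamma_1$ is not a square. Expand $A_N/\Delta_K$ as in \eqref{partial}. Then $c_1=0$ and $c_0=a_{N-1}(K;\zeta_N)/\gamma_1$. Since $\alpha^p\equiv\alpha^{-1}$, the same computation gives
\[
2\,a_{N-1}(K;\zeta_N)\equiv\gamma_1\left(\frac{\WRT_N(M)}{N}+\frac{\WRT_{pN}(M)}{pN}\right)
\]
in $\F_p[q]/(\Phi_N)$. If $\Delta_K$ is an irreducible quadratic, there are infinitely many such $p$. So the invariant $a_{N-1}(K;\zeta_N)$ of \cite{BH} can then be read off from the WRT invariants.

\appendix
\section{}

We prove Corollary~\ref{elliptic}. The polynomial $\lambda=5-x-x^{-1}-y-y^{-1}$ is symmetric and $\lambda(1,1)=1$. By Levine's theorem \cite{Le}, the product of such a polynomial with the Alexander polynomial of a link is again the Alexander polynomial of a link. Starting from the Whitehead link, we get a two-component link with polynomial $(x-1)(y-1)\lambda$. Its linking number is zero by the Torres formula. Let $M$ be the $0$-surgery on it. Then $H=\Z^2$ and $\tau=\pm\lambda$, where $x$ and $y$ are the squares of the meridians.

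The exponents $(i,j)$ in $\lambda^{p-1}$ satisfy $|i|+|j|\le p-1$. So $\Lambda_p(\lambda^{p-1})$ is the constant term $\epsilon$ of $\lambda^{p-1}$, and $Z_p\equiv\epsilon$ by Theorem~\ref{main2}.

The only other exponents divisible by $p-1$ are the four vertices, each with coefficient $1$. Summing $1-\lambda^{p-1}$ over $(\F_p^\times)^2$ shows that $\lambda$ has $1-(\epsilon+4)$ zeros there, modulo $p$. For $p\ge7$ the closure of the curve in $\mathbb P^1\times\mathbb P^1$ is smooth of genus one. It has four more points, at the corners. Hence $\#\mathcal C(\F_p)\equiv1-\epsilon\pmod p$.\hfill$\Box$

\end{document}
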